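\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:simple}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Topological freeness for semigroups of transfer operators}
\author{Claude}
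\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable Ore monoid with amenable group of fractions act by continuous maps on a $\sigma$-compact, locally compact Hausdorff space $X$, and fix a semigroup of faithful transfer operators for this action. The maps may have branch points and uncountable fibres. We prove that topological freeness is equivalent to the ideal intersection property for $C_0(X)$ in the associated C*-algebra, to faithfulness of the natural representation by weighted composition operators, and to the commutant of $C_0(X)$ in the core being a masa. This extends Stammeier's theorem on $*$-commuting covering maps, and amenability cannot be omitted. The commutant equals $C_0(X)$ for systems of bounded ramification, and for a single map we determine exactly when $C_0(X)$ is a masa. As an application, we show for commuting surjections of a compact space that the C*-algebra, if simple, is purely infinite unless all the maps are homeomorphisms. No bound on the dimension of the space is needed, which is new even for one local homeomorphism.
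\end{abstract}

\maketitle

\section*{Introduction}

\noindent For an action of an amenable discrete group on a compact Hausdorff space $X$, topological freeness can be read off from the crossed product. It holds if and only if every non-zero ideal meets $C(X)$, and also if and only if $C(X)$ is a maximal abelian subalgebra (masa), see \cite{KT,AS}. The first of these conditions is called the \emph{ideal intersection property}.

Exel and Vershik \cite{EV} derived the ideal intersection property from topological freeness for a single covering map. Carlsen and Silvestrov \cite{CS} proved the converse and added two equivalent conditions: $C(X)$ is a masa, and the natural representation on $\ell^2(X)$ is faithful. Stammeier \cite[Theorem 4.9]{Sta} extended these four equivalences to countably many $*$-commuting, non-injective covering maps of constant degree.

More is known in two directions. Commuting local homeomorphisms define an \'etale groupoid, so their ideals and masas can be studied by the methods of \cite{Ren,BCFS,KM}. Related sufficient conditions for the ideal intersection property, for product systems with left actions by compact operators, appear in \cite{BR,KS}. For a \emph{single} transformation one can go beyond local homeomorphisms. Carlsen, Kwa\'sniewski and Ortega \cite{CKO} characterize the uniqueness property for one C*-correspondence over a liminal C*-algebra. Bardadyn, Kwa\'sniewski and Lebedev \cite{BKL} obtain three of the four equivalences for one countable-to-one map. They obtain the masa condition as well when the map is a local homeomorphism at all points of positive weight, and show that it can fail otherwise. Both papers allow partial maps and non-faithful transfer operators, which we do not consider.

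Here we treat semigroups of maps that need not be local homeomorphisms. A \emph{transfer system} $(X,P,\theta,L)$ is an action $\theta$ of an Ore monoid $P$ by continuous maps, together with a semigroup $L$ of faithful transfer operators, see Definition~\ref{def:system}. Nothing is assumed about the size of the fibres, and there is no $*$-commutativity. In this generality the associated C*-algebra $\CO=\CO[X,P,\theta,L]$ comes with neither a groupoid model nor the usual spanning family $fs_ps_q^*h$. Let $\Dg$ be the commutant of $C_0(X)$ in the core of $\CO$. This algebra is always commutative.

\begin{thmA}
For a transfer system $(X,P,\theta,L)$ such that the group of fractions of $P$ is amenable, the following are equivalent:
\begin{enumerate}[(1)]
\item The action $\theta$ is topologically free.
\item $C_0(X)\subset\CO$ has the ideal intersection property.
\item One, or equivalently every, natural representation of $\CO$ is faithful.
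\item $\Dg$ is a masa in $\CO$.
\item For each non-zero $a\in\CO_+$ there is $v\in\CO$ with $0\neq v^*av\in C_0(X)$.
\end{enumerate}
\end{thmA}

\noindent The natural representations act on $L^2$-spaces of quasi-invariant measures. If all points have positive weight, the representation on $\ell^2(X)$ is one of them. The theorem fails for every Ore monoid with non-amenable group of fractions, see Proposition~\ref{prop:sharp}.

In (4) one cannot always replace $\Dg$ by $C_0(X)$. One can do so for all systems of bounded ramification, see Corollary~\ref{cor:verbatim}. This class contains the systems of \cite{Sta} as well as semigroups of branched coverings. For a single map we give a necessary and sufficient condition for $C_0(X)$ to be a masa in Theorem~\ref{thm:sheets}. The cases of rational maps on their Julia sets and of self-similar maps were studied by Kajiwara and Watatani \cite{KW}.

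Condition (5) allows us to strengthen the simplicity criterion \cite[Theorem 5.10]{Sta} too.

\begin{thmB}
Let $(X,P,\theta,L)$ be a transfer system with $X$ compact, $P$ commutative and every $L_p(1)$ invertible. Then $\CO$ is simple if and only if the system is minimal and topologically free. In that case, either every $\theta_p$ is a homeomorphism and $\CO$ is stably finite, or $\CO$ is purely infinite.
\end{thmB}

\noindent For one surjective local homeomorphism of a finite-dimensional compact metric space, this dichotomy is due to Carlsen and Thomsen \cite{CT}. Geffen, Hua and Kranz \cite{GHK} recently deduced it from dynamical comparison, and asked whether their results hold on arbitrary compact metrizable spaces. Corollary~\ref{cor:kirchberg} answers the C*-algebraic part of this question, for any countable number of commuting maps. We make no claim about dynamical comparison. In dimension zero, pure infiniteness is known for a much larger class of amenable groupoids \cite{LMW}. In infinite dimension the dichotomy fails for general minimal amenable groupoids \cite{KeM}, so the argument has to use the semigroup. As in \cite{CT}, exponential growth of the fibres is the source of infiniteness. In place of dimension theory, we use a Ramsey-type lemma for binary trees to construct one real function that takes exponentially many values on suitable fibres.

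\section{Transfer systems}

\noindent In this section we introduce our dynamical systems and construct the measures that replace counting measure when the fibres are uncountable.

Throughout, $X$ is a non-empty, $\sigma$-compact, locally compact Hausdorff space, and all measures are Radon measures. $P$ is a countable \emph{Ore monoid} with unit $e$, that is, $P$ is cancellative and $pP\cap qP\neq\emptyset$ for all $p,q\in P$. It embeds in its group of fractions $\Gamma=PP^{-1}$. A statement holds \emph{for large $r$} if it holds for all $r\in r_0P$, for some $r_0\in P$. Finitely many such statements hold simultaneously for large $r$. Given $g\in\Gamma$ and $q\in P$, we have $gr\in qP$ for large $r$, because $q^{-1}g\in PP^{-1}$.

\begin{definition}\label{def:system}
A \emph{transfer system} $(X,P,\theta,L)$ consists of continuous maps $\theta_p\colon X\to X$ and positive linear maps $L_p\colon C_c(X)\to C_c(X)$, for $p\in P$, such that
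\begin{enumerate}[(A)]
\item $\theta_e=\id$, $L_e=\id$, $\theta_{pq}=\theta_q\theta_p$ and $L_{pq}=L_qL_p$;
\item $L_p(f\alpha_p(h))=L_p(f)h$ for $f,h\in C_c(X)$, where $\alpha_p(h):=h\circ\theta_p$;
\item $L_p$ is faithful: if $f\geq0$ and $L_p(f)=0$, then $f=0$.
\end{enumerate}
\end{definition}

\noindent By (B), we have $L_p(f)(x)=\int f\,d\mu^p_x$ for a measure $\mu_x^p$ supported in $\theta_p^{-1}(x)$. The \emph{weight} of $y\in X$ is $\rho_p(y):=\mu^p_{\theta_p(y)}(\{y\})$. We call the system \emph{atomic} if all weights are strictly positive. The fibres are then countable, and
\[L_p(f)(x)=\sum_{y\in\theta_p^{-1}(x)}\rho_p(y)f(y),\qquad \rho_{pq}=\rho_p\cdot(\rho_q\circ\theta_p).\]

\begin{example}\label{ex:systems}
\begin{enumerate}[(a)]
\item Every action by local homeomorphisms is an atomic system with $\rho_p=1$. The irreversible $*$-commutative dynamical systems of finite type from \cite{Sta} carry the weights $\rho_p=N_p^{-1}$, where $N_p$ is the degree of $\theta_p$. The weights of a local homeomorphism are always continuous: if $\theta_p$ is injective on an open set $V$, then $\rho_pf=\alpha_p(L_p(f))$ on $V$ for all $f\in C_c(V)$.
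\item The multiplicative monoid $\N^\times$ acts on $[-1,1]$ by the Chebyshev polynomials $\theta_n(\cos s)=\cos ns$. The operators $L_n(f)(\cos s)=\frac1n\sum_{j=1}^{n}f(\cos\frac{s+2\pi j}{n})$ give an atomic system with branch points, and $\rho_n$ takes values in $\{1/n,2/n\}$.
\item If $P$ acts on a compact group by continuous surjective endomorphisms, one can take $L_p(f)(\theta_p(y))=\int_{\ker\theta_p}f(yk)\,dk$, with normalized Haar measure. The kernels may be infinite.
\item Let $m$ be a probability measure of full support on $[0,1]$. The shift on $[0,1]^\N$ and the operator $L_1(f)(x)=\int f(s,x_0,x_1,\dots)\,dm(s)$ generate a transfer system over $\N$.
\end{enumerate}
\end{example}

\noindent For a measure $\nu$ on $X$, let $\nu L_p$ be the measure $f\mapsto\int L_p(f)\,d\nu$. For $f\in C_c(X)_+$ and Borel functions $\zeta\geq0$ we have
\begin{equation}\label{eq:transfer}
\int f\cdot(\zeta\circ\theta_p)\,d(\nu L_p)=\int L_p(f)\zeta\,d\nu .
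\end{equation}
Indeed, both sides are finite Radon measures in $\zeta$, and they agree on $C_c(X)$. In particular, $\lambda\ll\nu$ implies $\lambda L_p\ll\nu L_p$.

\begin{definition}
A probability measure $\nu$ on $X$ is \emph{quasi-invariant} if $\nu L_p$ and $\nu$ have the same null sets for every $p\in P$. A family of quasi-invariant measures is \emph{total} if each non-empty open set has positive measure for some member of the family.
\end{definition}

\noindent The \emph{orbits} $\bigcup_{p,q}\theta_p^{-1}(\theta_q(x))$ partition $X$. In an atomic system they are countable, and a probability measure on an orbit that charges each of its points is quasi-invariant. One such measure per orbit gives a total family. The general case needs an argument.

\begin{proposition}\label{prop:measures}
Every transfer system has a total family of quasi-invariant measures.
\end{proposition}
\begin{proof}
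Let $U\neq\emptyset$ be open. As $P$ is countable, there are $p_1,p_2,\ldots\in P$ such that the products $p_1\cdots p_n$ eventually lie in any given set $qP$. Take a compact set $K_0\subset U$ with non-empty interior. Given $K_{n-1}$, choose a non-zero $f\in C_c(X)_+$ supported in $K_{n-1}$. By (C), the compact set $K_n:=\{L_{p_n}(f)\geq c\}$ has non-empty interior for some $c>0$. The function $f_n:=f/\alpha_{p_n}(\max\{L_{p_n}(f),c\})$ satisfies $L_{p_n}(f_n)=1$ on $K_n$.

Therefore $\lambda\mapsto f_n\cdot(\lambda L_{p_n})$ maps the probability measures on $K_n$ continuously into those on $K_{n-1}$. An inverse limit of non-empty compact Hausdorff spaces is non-empty. So there are probability measures $\lambda_n$ on $K_n$ with $\lambda_{n-1}\ll\lambda_nL_{p_n}$ for all $n\geq1$.

Replace each measure $\lambda_nL_p$, for $n\geq0$ and $p\in P$, by an equivalent probability measure, and let $\nu$ be a convex combination of these with strictly positive coefficients. Zero measures are omitted. Then $\nu(U)>0$. For $q\in P$, the null sets of $\nu L_q$ are the common null sets of the measures $\lambda_nL_pL_q=\lambda_nL_{qp}$. Hence $\nu L_q\ll\nu$. Conversely, $\lambda_nL_p\ll\lambda_mL_{pp_{n+1}\cdots p_m}$ for $m>n$, and $pp_{n+1}\cdots p_m\in qP$ for large $m$. Hence $\nu\ll\nu L_q$.
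\end{proof}

\section{C*-algebras without reconstruction formulas}

\noindent The Cuntz relation in \cite{Sta} is expressed through a finite frame, which a general transfer operator does not have. We use instead the requirement that an element of degree $e$ is determined by its action on any one of the bimodules of the system. We then collect the properties of the resulting algebra that are needed in Section~3.

Let $\CT$ be the universal C*-algebra generated by elements $t_p(f)$, for $p\in P$ and $f\in C_c(X)$, which are linear in $f$ and satisfy
\[\mathrm{(I)}\ \ t_p(f)t_q(h)=t_{pq}(f\alpha_p(h)),\qquad \mathrm{(II)}\ \ t_p(f)^*t_p(h)=t_e(L_p(\bar fh)).\]
These relations make $t_e$ a contractive $*$-homomorphism, so they bound the norms of the generators. We write $f$ for $t_e(f)$. The map $t_e$ is non-degenerate, so $C_b(X)$ acts on $\CT$ by multipliers, with $ht_p(f)=t_p(hf)$ and $t_p(f)h=\alpha_p(h)t_p(f)$. Let $M_p$ be the closure of $t_p(C_c(X))$. If $X$ is compact, we put $s_p:=t_p(1)$, so that $t_p(f)=fs_p$.

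We give $t_p(f)$ the degree $p$ and $t_p(f)^*$ the degree $p^{-1}$. A \emph{polynomial of degree} $g\in\Gamma$ is a linear combination of products of such elements whose degrees multiply to $g$. Let $\CT_g$ be the closure of the polynomials of degree $g$.

\begin{definition}\label{def:algebra}
The C*-algebra $\CO=\CO[X,P,\theta,L]$ is the quotient of $\CT$ by the relation
\[\mathrm{(III)}\ \ b=0\text{ whenever $b\in\CT_e$ satisfies $bM_r=0$ for some $r\in P$.}\]
We keep the notation $t_p(f)$, $s_p$, $M_p$ for the images in $\CO$, and write $\CO_g$ for the image of $\CT_g$. The \emph{core} is $\CF:=\CO_e$, and $\Dg:=\CF\cap C_0(X)'$.
\end{definition}

\noindent Relation (III) is the form that Sehnem's strong covariance \cite{Seh} takes for the product system $(M_p)_{p\in P}$. For commutative $P$, such product systems go back to Larsen \cite{Lar}. Our proofs do not use the theory of product systems.

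\begin{proposition}\label{prop:natural}
Let $\nu$ be quasi-invariant and put $D_p:=d(\nu L_p)/d\nu$. Then
\[\varphi_\nu(t_p(f))\zeta:=fD_p^{1/2}\cdot(\zeta\circ\theta_p)\]
defines a representation $\varphi_\nu$ of $\CO$ on $L^2(X,\nu)$.
\end{proposition}
\begin{proof}
By \eqref{eq:transfer}, these operators are well defined and bounded, and they satisfy (II). Taking $\zeta=D_q$ in \eqref{eq:transfer} gives $D_{pq}=D_p\cdot(D_q\circ\theta_p)$, and hence (I). The vectors $\varphi_\nu(t_r(f))1=fD_r^{1/2}$ are dense in $L^2(X,\nu)$, since $C_c(X)$ is dense in $L^2(X,\nu L_r)$ and $D_r>0$ almost everywhere. This gives (III).
\end{proof}

\noindent A \emph{natural representation} of $\CO$ is a direct sum $\varphi=\bigoplus\varphi_\nu$ over a total family of quasi-invariant measures. It is faithful on $C_0(X)$, so $C_0(X)$ embeds in $\CT$ and in $\CO$ by Proposition~\ref{prop:measures}. For an atomic system, the measures on the orbits give, up to unitary equivalence, the natural representation
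\begin{equation}\label{eq:orbit}
\varphi(t_p(f))\zeta=f\rho_p^{1/2}\cdot(\zeta\circ\theta_p),\qquad\zeta\in\ell^2(X).
\end{equation}

The next lemma is our substitute for a spanning family.

\begin{lemma}\label{lem:words}
Let $a$ be a polynomial of degree $g$, in $\CT$ or in $\CO$. For large $r$,
\[a\,t_r(C_c(X))\subset t_{gr}(C_c(X))\quad\text{and}\quad \alpha_{gr}(h)a=a\alpha_r(h)\ \text{ for all }h\in C_b(X).\]
\end{lemma}
\begin{proof}
For $a=t_p(f)$, both statements hold for all $r$. Let $a=t_p(f)^*$ and $r=pr'$. The second statement follows by taking adjoints. For the first, write $t_r(f')=t_p(f')t_{r'}(k)$ with $k=1$ on $\theta_p(\supp f')$, so that $at_r(f')=t_{r'}(L_p(\bar ff')k)$. Both statements pass to products, because $gr$ is large when $r$ is large, and to linear combinations.
\end{proof}

\begin{lemma}\label{lem:norm}
If $a\in\CO$ is a polynomial of degree $g$, then for large $r$
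\[\|a\|=\sup\{\|a\xi\|:\xi\in M_r,\ \|\xi\|\leq1\}.\]
A $*$-homomorphism $\pi$ on $\CO$ that is injective on $C_0(X)$ is isometric on every $\CO_g$.
\end{lemma}
\begin{proof}
Lift $a$ to a polynomial of degree $g$ in $\CT$ and put $b=a^*a$. For large $r$, left multiplication represents $C^*(b)\subset\CT_e$ on the Hilbert $C_0(X)$-module $M_r$. By (III), the kernel of this representation vanishes in $\CO$. So the norm of $b$ in $\CO$ is at most $\sup\|\xi^*a^*a\xi\|$, taken over the unit ball of $M_r$. The elements $\xi^*\xi$ and $\xi^*a^*a\xi$ lie in $C_0(X)$, so their norms are the same in $\CT$, in $\CO$ and in $\pi(\CO)$. Both claims follow.
\end{proof}

\begin{corollary}\label{cor:diagonal}
The algebra $\Dg$ is commutative.
\end{corollary}
\begin{proof}
A natural representation is faithful on $\CF$, and the commutant of $\varphi_\nu(C_0(X))$ is $L^\infty(X,\nu)$.
\end{proof}

\begin{lemma}\label{lem:fourier}
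For each $g\in\Gamma$ there is a contractive linear map $E_g\colon\CO\to\CO_g$ that fixes $\CO_g$ and vanishes on $\CO_{g'}$ for $g'\neq g$. If $\Gamma$ is amenable, then $E_e$ is a faithful conditional expectation, and the maps $E_g$ separate the points of $\CO$.
\end{lemma}
\begin{proof}
Let $\lambda_g$ be the canonical unitaries of $C_r^*(\Gamma)$, and let $\tau$ be its canonical trace. The elements $t_p(f)\otimes\lambda_p$ satisfy (I)--(III), so they define a $*$-homomorphism $\delta\colon\CO\to\CO\otimes_{\min}C^*_r(\Gamma)$. Put $E_g:=(\id\otimes\tau(\lambda_g^*\,\cdot\,))\circ\delta$. If $\Gamma$ is amenable, the trivial character gives a left inverse for $\delta$. Since $\id\otimes\tau$ is faithful, so is $E_e$. If $E_g(a)=0$ for all $g$, then $E_e(ba)=bE_{g^{-1}}(a)=0$ for all $g$ and all $b\in\CO_g$. Hence $E_e(a^*a)=0$, and $a=0$.
\end{proof}

\noindent We finish by comparing $\CO$ with the familiar constructions. For an action by local homeomorphisms, let $G=\{(y,pq^{-1},x):\theta_p(y)=\theta_q(x)\}$ be the Deaconu--Renault groupoid with its usual \'etale topology.

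\begin{proposition}\label{prop:consistent}
\begin{enumerate}[(a)]
\item For an irreversible $*$-commutative dynamical system of finite type, $\CO$ is the algebra $\CO[X,P,\theta]$ of \cite{Sta}, and \eqref{eq:orbit} is the representation on $\ell^2(X)$ considered there.
\item If the system is atomic, the maps $\theta_p$ are local homeomorphisms and $\Gamma$ is amenable, then $\CO\cong C_r^*(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By \cite[Definition 2.1]{Sta}, the algebra $\CO[X,P,\theta]$ is the quotient of $\CT$ by two families of relations. The first is $s_p^*s_q=s_qs_p^*$ for relatively prime $p,q$. The second is $\sum_if_is_ps_p^*\bar h_i=1$ whenever $\sum_if_i\alpha_p(L_p(\bar h_if))=f$ for all $f$. Such finite families $(f_i,h_i)$ exist for each $p$, by a partition of unity. So the second family of relations implies (III).

Conversely, $1-\sum_if_is_ps_p^*\bar h_i$ annihilates $M_p$ in $\CT$, so it vanishes in $\CO$. For relatively prime $p,q$ we have $L_p\alpha_q=\alpha_qL_p$ by \cite[Proposition 1.10]{Sta}. Thus $a=s_p^*s_q-s_qs_p^*$ satisfies $afs_p=(L_p\alpha_q(f)-\alpha_qL_p(f))s_q=0$ in $\CT$, and (III) applies to $a^*a$. Finally, \eqref{eq:orbit} with $\rho_p=N_p^{-1}$ is the formula of \cite{Sta}.

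(b) Send $t_p(f)$ to the function $(y,p,\theta_p(y))\mapsto f(y)\rho_p(y)^{1/2}$, extended by zero to $G$. Relations (I) and (II) hold. The images of the elements $t_p(f)t_q(h)^*$ span $C_c(G)$. For fixed $p=q=r$ their span contains $C_c(X)$, so (III) holds. The resulting surjection $\CO\to C_r^*(G)$ is injective on $\CF$ by Lemma~\ref{lem:norm}. It intertwines the faithful expectation $E_e$ with restriction to the clopen subgroupoid of degree $e$, so it is injective.
\end{proof}

\section{Characterizing topological freeness}

\noindent We first draw two consequences from topological freeness, and then prove the main theorem. The first consequence rests on the classical compression argument of \cite{AS} and \cite[Theorem 10.3]{EV}, with Lemmas~\ref{lem:words} and~\ref{lem:norm} taking the place of a conditional expectation onto $C_0(X)$.

\begin{definition}
The action $\theta$ is \emph{topologically free} if the closed set $\{x\in X:\theta_p(x)=\theta_q(x)\}$ is nowhere dense whenever $p\neq q$.
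\end{definition}

\noindent By a \emph{bump function at} $x$ we mean a function $h\in C_c(X)$ with $0\leq h\leq1$ that equals $1$ near $x$.

\begin{proposition}\label{prop:support}
Suppose that $\Gamma$ is amenable and $\theta$ is topologically free. For each non-zero $a\in\CO_+$ there is $v\in\CO$ with $0\neq v^*av\in C_0(X)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:fourier} we may assume $\|E_e(a)\|=1$. Choose a finite sum $c$ of polynomials with $\|a-c^*c\|<\frac14$. Write $c^*c=b+\sum_{i=1}^nb_i$, where $b=E_e(c^*c)$ is a positive polynomial of degree $e$ and the $b_i$ are polynomials of degrees other than $e$. Then $\|b\|>\frac34$. By Lemma~\ref{lem:norm}, $b$ acts on some $M_r$ as a positive operator of norm $\|b\|$. So there is a contraction $\xi\in t_r(C_c(X))$ such that $f:=\xi^*b\xi\in C_0(X)_+$ has norm greater than $\frac34$.

Each $w_i:=\xi^*b_i\xi$ is a polynomial of some degree $g_i\neq e$. Choose $q\in P$ large enough for Lemma~\ref{lem:words} to apply to all $w_i$. By topological freeness there is $x\in X$ with $f(x)>\frac34$ and $\theta_{g_iq}(x)\neq\theta_q(x)$ for all $i$. Take $k_i\in C_c(X)$ equal to $1$ near $\theta_{g_iq}(x)$ and to $0$ near $\theta_q(x)$. If $h$ is a bump function at $x$ with sufficiently small support, then
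\[hw_ih=h\alpha_{g_iq}(k_i)w_ih=hw_i\alpha_q(k_i)h=0\quad\text{for all }i.\]
Hence $\|h\xi^*a\xi h-h^2f\|<\frac14$. By \cite[Lemma 2.2]{KR}, positive elements $a',b'$ with $\|a'-b'\|<\varepsilon$ satisfy $u^*a'u=(b'-\varepsilon)_+$ for some $u$. So $v=\xi hu$ satisfies $v^*av=(h^2f-\frac14)_+\neq0$ for a suitable $u\in\CO$.
\end{proof}

\begin{proposition}\label{prop:commutant}
If $\Gamma$ is amenable and $\theta$ is topologically free, then $C_0(X)'\cap\CO=\Dg$.
\end{proposition}
\begin{proof}
If $a$ commutes with $C_0(X)$, then so does every $E_g(a)$. By Lemma~\ref{lem:fourier}, it suffices to rule out an element $a\in\CO_g\cap C_0(X)'$ with $g\neq e$ and $\|a\|=1$. Such an $a$ also commutes with $C_b(X)$.

Choose a polynomial $b$ of degree $g$ with $\|a-b\|<\frac14$. By Lemmas~\ref{lem:words} and~\ref{lem:norm}, there are $q\in P$ with $p:=gq\in P$ and a contraction $\xi\in M_q$ such that $b\xi\in M_p$ and $\|b\xi\|>\frac34$. Put $\eta:=b\xi/\|b\xi\|$. Then $f:=\eta^*b\xi\in C_0(X)_+$ has norm greater than $\frac34$.

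Choose $p',q'\in P$ with $pq'=qp'$. Since $p\neq q$, we have $p'\neq q'$. So there is a non-empty open set $V\subset\{f>\frac34\}$ with $\theta_{p'}(V)\cap\theta_{q'}(V)=\emptyset$. As $\theta_{q'}\theta_p=\theta_{p'}\theta_q$, the sets $\theta_p^{-1}(V)$ and $\theta_q^{-1}(V)$ are disjoint. For a bump function $h$ supported in $V$, we get
\[h\eta^*a\xi h=\eta^*\alpha_p(h)\,a\,\alpha_q(h)\xi=\eta^*a\,\alpha_p(h)\alpha_q(h)\xi=0.\]
Thus $\frac34<\|hfh\|=\|h\eta^*(b-a)\xi h\|<\frac14$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For a transfer system $(X,P,\theta,L)$ such that the group of fractions of $P$ is amenable, the following are equivalent:
\begin{enumerate}[(1)]
\item The action $\theta$ is topologically free.
\item $C_0(X)\subset\CO$ has the ideal intersection property.
\item One, or equivalently every, natural representation of $\CO$ is faithful.
\item $\Dg$ is a masa in $\CO$.
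\item For each non-zero $a\in\CO_+$ there is $v\in\CO$ with $0\neq v^*av\in C_0(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix any natural representation $\varphi=\bigoplus\varphi_\nu$ and read (3) as a statement about $\varphi$. Proposition~\ref{prop:support} shows that (1) implies (5). Clearly (5) implies (2), and (2) implies (3) because $\varphi$ is faithful on $C_0(X)$. By Corollary~\ref{cor:diagonal} and Proposition~\ref{prop:commutant}, (1) implies (4). It remains to show that (3) and (4) both fail if (1) does.

Suppose that $p\neq q$ and that $\theta_p=\theta_q$ on a non-empty open set $U$. Take a non-zero $f\in C_c(U)_+$ and put
\[z:=t_p(f)^*t_q(f)\in\CO_g,\qquad g:=p^{-1}q\neq e.\]
Since $f\alpha_p(h)=f\alpha_q(h)$ for all $h\in C_0(X)$, the element $z$ commutes with $C_0(X)$. For $\zeta\in L^2(X,\nu)$ we have
\[\langle\varphi_\nu(z)\zeta,\zeta\rangle=\int f^2(D_pD_q)^{1/2}\,|\zeta\circ\theta_p|^2\,d\nu\geq0.\]
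This is strictly positive if $\zeta=1$ and $\nu(\{f>0\})>0$. So $\varphi(z)$ is positive and non-zero. It follows that $z-|z|\in\ker\varphi$. On the other hand, $|z|\in\CF$ gives $E_g(z-|z|)=z\neq0$. Hence (3) fails.

For $d\in\Dg$, both $\varphi_\nu(z)$ and $\varphi_\nu(d)$ lie in $L^\infty(X,\nu)$. So $zd-dz\in\CO_g\cap\ker\varphi$, which is zero by Lemma~\ref{lem:norm}. Thus $z$ commutes with $\Dg$ but does not lie in $\CF$, and (4) fails.
\end{proof}

\noindent The theorem holds for no larger class of Ore monoids.

\begin{proposition}\label{prop:sharp}
If $\Gamma$ is not amenable, there is a transfer system over $P$ that satisfies (1) but not (2).
\end{proposition}
\begin{proof}
Restrict the Bernoulli action of $\Gamma$ on $X=\{0,1\}^\Gamma$ to $P$, and put $L_p=\alpha_p^{-1}$. This action is topologically free because $\Gamma$ is infinite. Here (III) says precisely that the isometries $s_p$ are unitaries. A unitary representation of $P$ extends to $\Gamma$, so $\CO$ is the full crossed product $C(X)\rtimes\Gamma$. A fixed point gives a character of $\CO$ with $s_p\mapsto1$. As $\Gamma$ is not amenable, this character does not factor through the reduced crossed product. So the regular representation has a non-zero kernel, and this kernel meets $C(X)$ trivially.
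\end{proof}

\begin{remark}
Sehnem's covariance algebra is also defined without the Ore condition and without (C), but then (2) no longer implies (1). For the trivial action on a point, the free monoid on two generators gives the Cuntz algebra $\CO_2$. The monoid $\N$ with $L_n=0$ for $n\geq1$ gives $\IC$.
\end{remark}

\section{\texorpdfstring{Maximal commutativity of $C_0(X)$}{Maximal commutativity of C0(X)}}

\noindent For amenable $\Gamma$, Theorem~\ref{thm:main} shows that $C_0(X)$ is a masa if and only if $\theta$ is topologically free and $\Dg=C_0(X)$. This section deals with the second condition, which depends on the transfer operators.

\begin{definition}
An atomic system has \emph{bounded ramification} if for each $y\in X$ there is $\kappa>0$ with the following property: for every $p\in P$, the inequality $\rho_p\geq\kappa\rho_p(y)$ holds on some neighbourhood of $y$. The neighbourhood may depend on $p$.
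\end{definition}

\noindent This holds with $\kappa=\frac12$ for local homeomorphisms and for the Chebyshev polynomials of Example~\ref{ex:systems}.

\begin{proposition}\label{prop:ramification}
If the system has bounded ramification, then $\Dg=C_0(X)$.
\end{proposition}
\begin{proof}
We use the representation \eqref{eq:orbit}, which is faithful on $\CF$, to regard the elements of $\Dg$ as bounded functions on $X$. Since $C_c(X)$ contains an approximate unit for $\CO$, it suffices to show that each $d\in\Dg$ is continuous at each $y\in X$. Put $c:=|d-d(y)k|^2\in\Dg$, where $k$ is a bump function at $y$. Then $c(y)=0$, and we must show that $c(y')\to0$ as $y'\to y$.

Given $\varepsilon>0$, choose a polynomial $b$ of degree $e$ with $\|b-c\|<\varepsilon$, and $r\in P$ with $bM_r\subset M_r$. For a bump function $h$ at $y$, put
\[\beta:=t_r(h)^*b\,t_r(h)\in C_0(X),\qquad\gamma(x):=\sum_{y'\in\theta_r^{-1}(x)}\rho_r(y')h(y')^2c(y').\]
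Testing $b-c$ on the vectors $\varphi(t_r(h))\delta_x$, where $(\delta_x)$ is the standard basis of $\ell^2(X)$, gives $|\beta-\gamma|\leq\varepsilon L_r(h^2)$ on $X$. Since $\beta$ and $L_r(h^2)$ are continuous,
\[\limsup_{y'\to y}\rho_r(y')c(y')\leq\limsup_{y'\to y}\gamma(\theta_r(y'))\leq\gamma(\theta_r(y))+2\varepsilon L_r(h^2)(\theta_r(y)).\]
As the support of $h$ shrinks to $y$, the right-hand side tends to $2\varepsilon\rho_r(y)$. Hence $\limsup_{y'\to y}c(y')\leq2\varepsilon/\kappa$, where $\kappa$ does not depend on $\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:verbatim}
Suppose that the system has bounded ramification and that $\Gamma$ is amenable. Then topological freeness is equivalent to each of the following: the ideal intersection property, faithfulness of the representation \eqref{eq:orbit} on $\ell^2(X)$, and $C_0(X)$ being a masa in $\CO$.\qed
\end{corollary}

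\noindent By Proposition~\ref{prop:consistent}~(a), this contains \cite[Theorem 4.9]{Sta}.

For a single map there is a complete answer. In the rest of this section $P=\N$, and we drop the index $1$ from $\theta_1,\alpha_1,L_1,\rho_1$ and $t_1$.

\begin{definition}
A \emph{sheet} is a set $\sigma(O)$, where $O\subset X$ is open, $\sigma\colon O\to X$ is a continuous map with $\theta\circ\sigma=\id_O$, and $\rho\circ\sigma$ is continuous and strictly positive.
\end{definition}

\begin{theorem}\label{thm:sheets}
For a transfer system over $\N$, we have $\Dg=C_0(X)$ if and only if every sheet is open in $X$. Consequently, $C_0(X)$ is a masa in $\CO$ if and only if $\theta$ is topologically free and every sheet is open.
\end{theorem}
\begin{proof}
Suppose that $\Dg=C_0(X)$. Let $\sigma(O)$ be a sheet and $x\in O$. Take a bump function $h$ at $x$ supported in $O$, and put $K:=\sigma(\supp h)$. Let $k$ run through the decreasing net of functions in $C_c(X)$ with $1_K\leq k\leq1$. By Dini's theorem, $h^2L(k)$ converges uniformly to $h^2\cdot(\rho\circ\sigma)$. For $k'\leq k$ we have $\|t(k-k')h\|^2\leq\|h^2L(k-k')\|$. So $t(k)h$ converges to some $\eta\in M_1$, and $\eta^*\eta=h^2\cdot(\rho\circ\sigma)$.

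Given $f\in C_0(X)$, let $\tilde f\in C_0(X)$ agree with $f\circ\sigma$ on $\supp h$. Since $f-\alpha(\tilde f)$ vanishes on $K$, we get $f\eta=\eta\tilde f$. Hence $d:=\eta\eta^*$ lies in $\Dg=C_0(X)$, and it vanishes outside $K$. The identity $\eta^*\eta\,\tilde d=\eta^*d\eta=(\eta^*\eta)^2$ gives $d(\sigma(x))=\rho(\sigma(x))>0$. So $\sigma(x)$ is an interior point of $K$, and the sheet is open.

For the converse, suppose that every sheet is open and that $\Dg\neq C_0(X)$. We derive a contradiction in three steps.

\emph{Step 1: localization.} We work in $\CO^{**}$, which contains the bounded Borel functions on $X$. Put $\chi_y:=1_{\{y\}}$. Write $\Dg=C_0(Z)$. The inclusion $C_0(X)\subset\Dg$ corresponds to a proper surjection $Z\to X$ with fibres $Z_y$, and $\Dg\chi_y\cong C(Z_y)$. In particular,
\begin{equation}\label{eq:scalar}
d\in\Dg\text{ lies in }C_0(X)\text{ if and only if }d\chi_y\in\IC\chi_y\text{ for all }y\in X.
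\end{equation}
Monotone limits in (I) and (II) give
\[t(f)\chi_x=1_{\theta^{-1}(x)}t(f),\qquad t(f)^*\chi_yt(h)=\rho(y)\overline{f(y)}h(y)\chi_{\theta(y)}.\]
Therefore $\chi_yt(f)=\rho(y)^{1/2}f(y)v_y$ for all $f$. Here $v_y=0$ if $\rho(y)=0$, and otherwise $v_y$ is a partial isometry with $v_y^*v_y=\chi_{\theta(y)}$ and $v_yv_y^*\leq\chi_y$.

Let $R_{y,0}:=\chi_y$, and let $R_{y,n}$ be the range projection of $v_yv_{\theta(y)}\cdots v_{\theta^{n-1}(y)}$. These projections decrease with $n$. As $M_m^*M_n\subset M_{n-m}$ for $m\leq n$, the core is the closed span of the sets $M_nM_n^*$. So $\Dg\chi_y\subset\chi_y\CF\chi_y$ is contained in the closed span $A_y$ of the $R_{y,n}$. The C*-algebra $A_y$ is commutative with countable spectrum, and each of its projections is a finite linear combination of the $R_{y,n}$.

\emph{Step 2: there is $y$ with $R_{y,1}\in\Dg\chi_y$ and $R_{y,1}\neq0,\chi_y$.} By \eqref{eq:scalar}, some $Z_y$ has more than one point. It is countable by Step 1, hence disconnected. So there are $y$, $n$ and a projection $Q\neq0,\chi_y$ in $\Dg\chi_y$ that lies in the span of $R_{y,0},\dots,R_{y,n}$. Among all such triples $(y,n,Q)$, choose one with $n$ minimal. Then $n\geq1$. Replacing $Q$ by $\chi_y-Q$ if necessary, we may assume $Q\leq R_{y,1}$. In particular $\rho(y)>0$.

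For a bump function $h$ at $y$ we have $t(h)^*\Dg\,t(h)\subset\Dg$. As the support of $h$ shrinks to $y$,
\[\|t(h)\chi_{\theta(y)}-\rho(y)^{1/2}v_y\|^2=L(h^2)(\theta(y))-\rho(y)\longrightarrow0.\]
So the non-zero projection $v_y^*Qv_y$ lies in $\Dg\chi_{\theta(y)}$. It also lies in the span of $R_{\theta(y),0},\dots,R_{\theta(y),n-1}$. By minimality of $n$ it equals $\chi_{\theta(y)}$, and so $Q=R_{y,1}$.

\emph{Step 3: this point $y$ lies in a sheet.} By functional calculus, there are $d\in\Dg_+$ and a relatively compact open neighbourhood $N$ of $y$ such that $d\chi_y=R_{y,1}$ and $d\chi_{y'}$ is a projection for all $y'\in N$. Take $h\in C_c(X)$ equal to $1$ on $N$, and put $b:=d-\rho(y)^{-1}t(h)t(h)^*$. The norm $\|\chi_{y'}b\chi_{y'}\|$ is the maximum of $|\omega(b)|$ over the states $\omega$ of $\CO$ that extend evaluation at $y'$. By weak-$*$ compactness it is upper semicontinuous in $y'$, and it vanishes at $y$. After shrinking $N$, we therefore have
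\[\Big\|d\chi_{y'}-\frac{\rho(y')}{\rho(y)}R_{y',1}\Big\|<\frac14\quad\text{for all }y'\in N.\]
The set $Y:=\{y'\in N:d\chi_{y'}\neq0\}$ is closed in $N$, so $d1_{N\setminus Y}=0$. Since $A_{y'}$ is commutative, the estimate forces
\[d\chi_{y'}=R_{y',1}\quad\text{and}\quad\rho(y')>\tfrac34\rho(y)\qquad\text{for all }y'\in Y.\]
In particular, $Y$ meets each fibre of $\theta$ in a finite set. Shrinking $N$ again, we may assume $Y\cap\theta^{-1}(\theta(y))=\{y\}$. For $k\in C_c(N)_+$ and $x\in X$, the formulas of Step 1 give
\[t(k^{1/2})^*d\,t(k^{1/2})\chi_x=L_Y(k)(x)\chi_x,\qquad L_Y(k)(x):=\sum_{y'\in Y\cap\theta^{-1}(x)}\rho(y')k(y').\]
By \eqref{eq:scalar}, the function $L_Y(k)$ is continuous.

Take $k\in C_c(N)_+$ equal to $1$ on an open neighbourhood $N'$ of $y$. Then $L_Y(k)<\frac32\rho(y)$ near $\theta(y)$, so $Y\cap N'$ meets each nearby fibre at most once. Using a bump function at $y$ supported in $N'$, we see that it meets each nearby fibre at least once. We obtain a section $\sigma\colon O\to Y\cap N'$ of $\theta$ on an open neighbourhood $O$ of $\theta(y)$. For every $k\in C_c(N')_+$, the function $(\rho k)\circ\sigma=L_Y(k)|_O$ is continuous. Hence the sets $\sigma^{-1}(\{k>0\})$ are open, so $\sigma$ is continuous. Taking bump functions for $k$, we find that $\rho\circ\sigma$ is continuous. Thus $\sigma(O)$ is a sheet containing $y$.

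This sheet is open by assumption, and $\theta$ is injective on it. Let $k$ be a bump function at $y$ supported in it. Then $t(k)t(k)^*-k\alpha(L(k))$ annihilates $M_1$ in $\CT$, so $t(k)t(k)^*\in C_0(X)$ by (III). Compressing by $\chi_y$ gives $R_{y,1}\in\IC\chi_y$, which contradicts Step 2.
\end{proof}

\begin{example}
The shift in Example~\ref{ex:systems}~(d) is topologically free. If $m$ has no atoms, there are no non-empty sheets, and $C(X)$ is a masa. If $m$ has an atom at $s$, then $\{x\in X:x_0=s\}$ is a sheet that is not open, and $C(X)$ is not a masa. So no condition on $\theta$ alone characterizes when $C_0(X)$ is a masa.
\end{example}

\section{Simplicity and pure infiniteness}

\noindent In this section $X$ is compact, $P$ is commutative and written additively, and every $L_p(1)$ is invertible. The characterization of simplicity follows quickly from Theorem~\ref{thm:main}. Most of the work goes into Proposition~\ref{prop:infinite}, which gives pure infiniteness.

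We write $y\xrightarrow{p}x$ if $y\in\supp\mu^p_x$. This implies $\theta_p(y)=x$. For all $x$ and $p$ there is such a $y$, because $L_p(1)(x)>0$. Moreover, $z\xrightarrow{q}y\xrightarrow{p}x$ implies $z\xrightarrow{p+q}x$, because $f\geq0$ and $f(z)>0$ give $L_p(L_q(f))(x)>0$.

\begin{definition}
The system is \emph{minimal} if $\bigcup_{p\in P}\supp\mu_x^p$ is dense in $X$ for every $x\in X$. By compactness, this means that for each non-zero $f\in C(X)_+$ there is a finite set $F\subset P$ such that $\sum_{q\in F}L_q(f)$ is invertible.
\end{definition}

\begin{remark}\label{rem:minimal}
Suppose that $\supp\mu_x^p=\theta_p^{-1}(x)$ for all $p$ and $x$, as in every atomic system. Then the $\theta_p$ are open surjections, and minimality says that $\bigcup_q\theta_q(U)=X$ for each non-empty open set $U$. This agrees with the definition in \cite{Sta}, which asks that $\emptyset$ and $X$ be the only open unions of orbits. One implication is clear. For the other, finitely many sets $\theta_{p_i}^{-1}(\theta_{q_i}(U))$ cover $X$. Applying $\theta_p$ with $p=\sum_ip_i$ gives $X=\bigcup_i\theta_{p-p_i+q_i}(U)$.
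\end{remark}

\noindent The next lemma is a counting version of a standard Ramsey property of trees, compare \cite[Section 6.7]{Hod}. We write $|\omega|$ for the length of a word $\omega$, and $\omega\wedge\omega'$ for the longest common prefix of two words. Note that $\omega\wedge\omega=\omega$.

\begin{lemma}\label{lem:tree}
Colour the binary words of length at most $m$ with $c$ colours. There are a colour $q$ and a set $S$ of words of equal length such that $|S|\geq(2^{m/c}-1)/(m+1)$ and $\omega\wedge\omega'$ has colour $q$ for all $\omega,\omega'\in S$.
\end{lemma}
\begin{proof}
Call a set of words \emph{$q$-good} if $\omega\wedge\omega'$ has colour $q$ for all its elements $\omega,\omega'$. Let $n_q(\omega)$ be the largest size of a $q$-good set of words with prefix $\omega$, and put $\Pi(\omega):=\prod_q(n_q(\omega)+1)$. If $|\omega|=m$, then $\Pi(\omega)=2$.

Suppose that $|\omega|<m$ and that $\omega$ has colour $q$. Joining $\omega$ to $q$-good sets with prefixes $\omega0$ and $\omega1$ gives
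\[n_q(\omega)+1\geq(n_q(\omega0)+1)+(n_q(\omega1)+1).\]
We also have $n_{q'}(\omega)\geq n_{q'}(\omega i)$ for all $q'$ and $i$. So $\Pi(\omega)\geq2\Pi(\omega i)$ if $i$ minimizes $n_q(\omega i)$. By induction, $\Pi(\emptyset)\geq2^{m+1}$. Hence for some $q$ there is a $q$-good set with at least $2^{m/c}-1$ elements. Let $S$ consist of its words of the most frequent length.
\end{proof}

\begin{lemma}\label{lem:values}
Suppose that the system is minimal and that some $\theta_p$ is not a homeomorphism. Let $U\subset X$ be open and non-empty. There are a finite set $T\subset P$ and a continuous function $\psi\colon X\to\mathbb R$ with the following property: for each $x\in X$ there is $u\in T$ such that $\psi$ takes at least $|T|$ values on $U\cap\supp\mu_x^u$.
\end{lemma}
\begin{proof}
Let $\theta_{p_0}$ be a map that is not a homeomorphism. Suppose that each $\supp\mu^{p_0}_x$ were a single point $\sigma(x)$. The formula $f\circ\sigma=L_{p_0}(f)/L_{p_0}(1)$ would make $\sigma$ a continuous section of $\theta_{p_0}$. Its image would be compact, and dense by (C), so $\theta_{p_0}$ would be a homeomorphism. Hence some $\supp\mu_x^{p_0}$ contains two points. Choose a continuous function $h\colon X\to[0,1]$ and open neighbourhoods $U_0,U_1$ of these points such that $h=i$ on $U_i$.

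For $p\in P$, let $W_p$ be the set of all $x$ such that $\supp\mu_x^p$ meets both $U_0$ and $U_1$. These sets are open, and $W_{p_0}\neq\emptyset$. By minimality, each $x\in U$ admits $q\in P$ and $w\in W_{p_0}$ with $w\xrightarrow{q}x$, and then $x\in W_{p_0+q}$. So we can fix $p$ such that $W:=W_p\cap U$ is non-empty. Again by minimality, there is a finite set $F\subset P$ such that each $x\in X$ admits $q\in F$ and $w\in W$ with $w\xrightarrow{q}x$.

Put $c:=|F|$ and $r:=p+\sum_{q\in F}q$. Choose $m$ with $2^{m/c}-1\geq c(m+1)^2$, and define
\[T:=\{q+lr:q\in F,\ 0\leq l\leq m\},\qquad\psi:=\sum_{j=1}^m2^j\,h\circ\theta_{jr-p}.\]

Fix $x\in X$. Starting from $x_\emptyset:=x$, choose recursively, for binary words $\omega$ and $i=0,1$, elements $q_\omega\in F$ and points $w_\omega\in W$, $y_{\omega i}\in U_i$ and $x_{\omega i}\in X$ with
\[x_{\omega i}\xrightarrow{\ r-p-q_\omega\ }y_{\omega i}\xrightarrow{\ p\ }w_\omega\xrightarrow{\ q_\omega\ }x_\omega .\]
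Then $x_{\omega i}\xrightarrow{r}x_\omega$. Apply Lemma~\ref{lem:tree} to the colouring $\omega\mapsto q_\omega$. We obtain $q\in F$ and a set $S$ of at least $c(m+1)\geq|T|$ words of a common length $l\leq m$. For $\omega\in S$ we have $q_\omega=q$, so $w_\omega\in U\cap\supp\mu_x^{u}$ with $u:=q+lr\in T$. It remains to show that $\omega\mapsto\psi(w_\omega)$ is injective on $S$.

Let $\omega',\omega''\in S$ be distinct. Put $\omega:=\omega'\wedge\omega''$ and $j:=l-|\omega|\in\{1,\dots,m\}$. We may assume that $\omega'$ begins with $\omega0$ and $\omega''$ with $\omega1$. All three words have colour $q$, and $jr-p=q+(j-1)r+(r-p-q)$. Therefore
\[\theta_{jr-p}(w_{\omega'})=y_{\omega0},\qquad\theta_{jr-p}(w_{\omega''})=y_{\omega1},\qquad\theta_{jr}(w_{\omega'})=w_\omega=\theta_{jr}(w_{\omega''}).\]
In the difference $\psi(w_{\omega''})-\psi(w_{\omega'})$, the terms of index greater than $j$ thus cancel, and the term of index $j$ equals $2^j$. The remaining terms contribute at most $2^j-2$ in absolute value. So the difference is not zero.
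\end{proof}

\begin{proposition}\label{prop:infinite}
Suppose that the system is minimal and that some $\theta_p$ is not a homeomorphism. For each non-zero $f\in C(X)_+$ there is $v\in\CO$ such that $v^*fv$ is invertible.
\end{proposition}
\begin{proof}
Take $\psi$ and $T=\{u_0,\dots,u_{N-1}\}$ from Lemma~\ref{lem:values}, applied to $U=\{f>0\}$. For $u\in P$ and $x\in X$, let $\beta_u(x)$ be the least eigenvalue of the matrix $\big(L_u(\psi^{i+j}f)(x)\big)_{i,j=0}^{N-1}$. Thus $\beta_u\in C(X)_+$ and
\[\beta_u(x)=\min\Big\{\int\Big|\sum_{j=0}^{N-1}c_j\psi^j\Big|^2f\,d\mu_x^u\ :\ \sum_j|c_j|^2=1\Big\}.\]
A non-zero polynomial in one variable of degree less than $N$ has fewer than $N$ roots. So Lemma~\ref{lem:values} shows that $\beta:=\sum_{u\in T}\beta_u$ is strictly positive on $X$. Positivity of $L_{u'}$ gives $\beta_{u+u'}\geq L_{u'}(\beta_u)$ for all $u,u'\in P$.

Put $n:=\sum_{u\in T}u$ and $v:=\sum_{j=0}^{N-1}\psi^js_ns_{u_j}$. The matrix $\big(L_n(\psi^{i+j}f)\big)_{i,j}$ over $C(X)$ dominates $\beta_n$ times the identity matrix. Hence
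\begin{align*}
v^*fv&=\sum_{i,j}s_{u_i}^*L_n(\psi^{i+j}f)s_{u_j}\geq\sum_{u\in T}s_u^*\beta_ns_u\\
&=\sum_{u\in T}L_u(\beta_n)\geq\sum_{u\in T}L_u(L_{n-u}(\beta_u))=L_n(\beta).
\end{align*}
The last function is invertible, since $\beta$ and $L_n(1)$ are strictly positive.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $(X,P,\theta,L)$ be a transfer system with $X$ compact, $P$ commutative and every $L_p(1)$ invertible. Then $\CO$ is simple if and only if the system is minimal and topologically free. In that case, either every $\theta_p$ is a homeomorphism and $\CO$ is stably finite, or $\CO$ is purely infinite.
\end{theorem}
\begin{proof}
Suppose that the system is minimal and topologically free. By Theorem~\ref{thm:main}, a non-zero ideal contains a non-zero $f\in C(X)_+$. It then contains an invertible element $\sum_{q\in F}s_q^*fs_q=\sum_{q\in F}L_q(f)$. So $\CO$ is simple.

Conversely, let $\CO$ be simple. Then $\theta$ is topologically free by Theorem~\ref{thm:main}. Given a non-zero $f\in C(X)_+$, there are finitely many $c_i\in\CO$ with $\sum_ic_i^*fc_i\geq1$. After approximating and rescaling, we may take each $c_i$ to be a finite sum of polynomials. Applying $E_e$ gives $\sum_jw_j^*fw_j\geq1$ for finitely many polynomials $w_j$ of degrees $g_j$. For large $r$, Lemma~\ref{lem:words} gives $w_js_r=h_js_{r+g_j}$ with $h_j\in C(X)$. Hence
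\[L_r(1)\leq\sum_jL_{r+g_j}(|h_j|^2f)\leq\sum_j\|h_j\|^2L_{r+g_j}(f),\]
and the system is minimal.

Now assume that $\CO$ is simple. If every $\theta_p$ is a homeomorphism, the system is atomic and $\CO\cong C(X)\rtimes\Gamma$ by Proposition~\ref{prop:consistent}~(b). An invariant probability measure gives a tracial state, which is faithful by simplicity. So $\CO$ is stably finite. Otherwise $\CO\neq\IC$. Condition (5) of Theorem~\ref{thm:main} and Proposition~\ref{prop:infinite} then show that for each non-zero $a\in\CO_+$ there is $v\in\CO$ with $v^*av=1$. Thus $\CO$ is purely infinite.
\end{proof}

\begin{corollary}\label{cor:kirchberg}
Let a countable, cancellative, commutative monoid $P$ act on a compact metrizable space $X$ by surjective local homeomorphisms, not all of which are injective. If the action is minimal and topologically free, then the C*-algebra of its Deaconu--Renault groupoid is a UCT Kirchberg algebra. In particular, this holds
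\begin{enumerate}[(a)]
\item for every minimal, surjective, non-injective local homeomorphism of $X$;
\item for the algebra $\CO[X,P,\theta]$ of every minimal irreversible $*$-commutative dynamical system of finite type on $X$ with non-trivial $P$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:consistent}, Remark~\ref{rem:minimal} and Theorem~\ref{thm:simple}, the algebra is simple and purely infinite. The groupoid is second countable, and it is amenable by \cite{RW}. So the algebra is separable and nuclear, and it satisfies the UCT by \cite{Tu}. In cases (a) and (b), minimality implies topological freeness by \cite[Proposition 11.1]{EV} and \cite[Proposition 5.9]{Sta}, respectively.
\end{proof}

\begin{remark}
Two questions are left open. We have no analogue of Theorem~\ref{thm:sheets} for general $P$. Also, the proof of Lemma~\ref{lem:values} uses compactness of $X$, commutativity of $P$ and invertibility of the functions $L_p(1)$. We do not know whether a simple $\CO$ must be stably finite or purely infinite without these assumptions.
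\end{remark}

\begin{thebibliography}{BCFS}

\bibitem[AS]{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994).

\bibitem[BKL]{BKL} K. Bardadyn, B.~K. Kwa\'sniewski and A.~V. Lebedev, \emph{C*-algebras associated to transfer operators for countable-to-one maps}, arXiv:2202.03802.

\bibitem[BCFS]{BCFS} J.~H. Brown, L.~O. Clark, C. Farthing and A. Sims, \emph{Simplicity of algebras associated to \'etale groupoids}, Semigroup Forum \textbf{88} (2014).

\bibitem[BR]{BR} N. Brownlowe and I. Raeburn, \emph{Two families of Exel--Larsen crossed products}, arXiv:1204.6431.

\bibitem[CKO]{CKO} T.~M. Carlsen, B.~K. Kwa\'sniewski and E. Ortega, \emph{Topological freeness for C*-correspondences}, arXiv:1801.03142.

\bibitem[CS]{CS} T.~M. Carlsen and S. Silvestrov, \emph{On the Exel crossed product of topological covering maps}, Acta Appl. Math. \textbf{108} (2009).

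\bibitem[CT]{CT} T.~M. Carlsen and K. Thomsen, \emph{The structure of the C*-algebra of a locally injective surjection}, arXiv:1011.0583.

\bibitem[EV]{EV} R. Exel and A. Vershik, \emph{C*-algebras of irreversible dynamical systems}, Canad. J. Math. \textbf{58} (2006).

\bibitem[GHK]{GHK} S. Geffen, S. Hua and J. Kranz, \emph{Dynamical comparison for local homeomorphisms}, arXiv:2608.13000.

\bibitem[Hod]{Hod} W. Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem[KW]{KW} T. Kajiwara and Y. Watatani, \emph{Maximal abelian subalgebras of C*-algebras associated with complex dynamical systems and self-similar maps}, J. Math. Anal. Appl. \textbf{455} (2017).

\bibitem[KT]{KT} S. Kawamura and J. Tomiyama, \emph{Properties of topological dynamical systems and corresponding C*-algebras}, Tokyo J. Math. \textbf{13} (1990).

\bibitem[KeM]{KeM} D. Keuppens and D. Mart\'inez, \emph{A groupoid model for R{\o}rdam's finite-infinite C*-algebra}, arXiv:2610.01543.

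\bibitem[KR]{KR} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\CO_\infty$}, Adv. Math. \textbf{167} (2002).

\bibitem[KM]{KM} B.~K. Kwa\'sniewski and R. Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021).

\bibitem[KS]{KS} B.~K. Kwa\'sniewski and W. Szyma\'nski, \emph{Topological aperiodicity for product systems over semigroups of Ore type}, arXiv:1312.7472.

\bibitem[Lar]{Lar} N.~S. Larsen, \emph{Crossed products by abelian semigroups via transfer operators}, arXiv:math/0502307.

\bibitem[LMW]{LMW} C. Liu, X. Ma and J. Wu, \emph{Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability}, arXiv:2610.08511.

\bibitem[Ren]{Ren} J. Renault, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008).

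\bibitem[RW]{RW} J. Renault and D.~P. Williams, \emph{Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[Seh]{Seh} C.~F. Sehnem, \emph{On C*-algebras associated to product systems}, J. Funct. Anal. \textbf{277} (2019).

\bibitem[Sta]{Sta} N. Stammeier, \emph{Topological freeness for $*$-commuting covering maps}, arXiv:1311.0793.

\bibitem[Tu]{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, K-Theory \textbf{17} (1999).

\end{thebibliography}
\end{document}
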